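# Dressing method and the Cauchy problem for the (2+1)-dimensional Intermediate Long Wave equation: global solutions, blow-up and linearization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem for Zenchuk's integrable (2+1)-dimensional Intermediate Long Wave equation. At finite depth we solve it globally by dressing, for analytic data below an explicit threshold. At every depth we construct smooth real localized solutions that blow up in finite time. At infinite depth we transform the equation into the free Schrödinger equation and obtain an explicit formula for data of any size. In that limit the shortest lifespan for data of small size $\varepsilon$ is exponential in $\varepsilon^{-2}$.

## 1. Introduction

The dressing method converts solutions of a linear integral equation into solutions of a nonlinear PDE. Its Volterra version is due to Zakharov and Shabat [1], and its $\bar\partial$ version to Zakharov and Manakov [2]. A version based on a nonlocal Riemann–Hilbert problem solves the Cauchy problem for the KP-I equation with small data [3, 4, 5].

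Zenchuk [6] wrote the method in Fourier form and obtained a (2+1)-dimensional extension of the Intermediate Long Wave (ILW) equation:
$$u_t=Tu_{xx}+(u^2)_x,\qquad Te^{i\eta y}=i\coth(\delta\eta)\,e^{i\eta y}. \tag{1}$$
For $\delta=\infty$ the symbol of $T$ is $i\operatorname{sgn}\eta$. He gave the linear system, a procedure for particular solutions, and a line soliton. Equation (1) is the differential-difference KP equation [7] with an imaginary step; other generalizations of ILW appear in [8].

More is now known about the one-dimensional reductions. The Benjamin–Ono equation has an explicit solution formula [9], and the direct transform of ILW has been studied rigorously [10]. To our knowledge, the Cauchy problem for (1) has not been solved for any open class of data, and it was not known whether smooth localized solutions stay smooth. We address both questions.

Write $\langle x\rangle=(1+x^2)^{1/2}$ and $H^\infty=\bigcap_kH^k(\mathbb R^2)$. Let $S(t)$ be the multiplier $e^{-it\xi^2\coth\delta\eta}$. A *solution* is a real function, continuous in $t$ with values in $H^\infty$, such that
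$$u(t)=S(t)u_0+\int_0^tS(t-t')\,(u^2)_x(t')\,dt'. \tag{2}$$
Since $S(t)$ is unitary on every $H^k$, the standard energy method applies (cf. [11]). Each real $u_0\in H^\infty$ has a unique maximal solution, which continues as long as $\|u\|_{W^{1,\infty}}$ stays bounded.

**Theorem A.** *Let $\delta<\infty$. Let $u_0=\int a(x,\eta)e^{i\eta y}d\eta$ be real, with $a\cosh\delta\eta$ a Schwartz function and*
$$\epsilon:=\iint e^{\delta|\eta|}|a(x,\eta)|\,dx\,d\eta<\tfrac25. \tag{3}$$
*Then the solution is global, and each of its spatial derivatives is bounded uniformly in time. It is given by the dressing formula (9) with the kernel (17).*

**Theorem B.** *For every $\delta<\infty$ there is a solution on an interval $(-\infty,t_*)$, $t_*<\infty$, with $\|u(t)\|_{L^\infty}\to\infty$ as $t\uparrow t_*$. Its initial value can be taken arbitrarily small in any given $H^k$.*

**Theorem C.** *Let $\delta=\infty$, and let $\Pi$ be the projection on positive frequencies in $y$.*

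*(i) For every solution there are unitary operators $W(x,t)$ such that $\phi=W^*\Pi u$ satisfies $\phi_t=i\phi_{xx}$. The solution is expressed through $u_0$ by formula (25). Throughout its lifespan, with no smallness assumption,*
$$\|u(t)\|_{L^\infty_xL^2_y}\le(4\pi|t|)^{-1/2}\|u_0\|_{L^1_xL^2_y}. \tag{4}$$

*(ii) If $\varepsilon=\|\langle x\rangle^2u_0\|_{H^5}$ is small, the solution exists for $|t|\le e^{c/\varepsilon^2}$.*

*(iii) There are data with arbitrarily small $\varepsilon$ for which $\|u(t)\|_{L^\infty}$ tends to infinity at a positive time $t_*\le e^{C/\varepsilon^2}$.*

Sec. 2 develops a dressing scheme with convergent estimates. Sec. 3 proves Theorems A and B. Sec. 4 proves Theorem C and shows that KP-I is a shallow-water limit of (1). Sec. 5 contains remarks.

The scheme for Theorem A follows that of [3, 4] for KP-I. The determinants in Sec. 3 are of the classical Gram type [12]. The operator $W$ can be viewed as an exact counterpart of Tao's gauge transformation [13], and its inversion uses the commutator method of Gérard [9].

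## 2. Dressing method

Let $\delta<\infty$, let $\Sigma$ be the strip $0\le\operatorname{Im}y\le2\delta$, and put $Pg(y)=g(y+2i\delta)$.

**1. The integral equation.** For real $\lambda,\eta$ put
$$\mu=\lambda e^{-2\delta\eta},\qquad \xi=\mu-\lambda,\qquad E=e^{i(\xi x+\eta y+(\mu^2-\lambda^2)t)}. \tag{5}$$
Then $\mu^2-\lambda^2=-\xi^2\coth\delta\eta$. Let $\mathcal K$ be the class of measurable kernels $f(\lambda,\eta)$ for which all the quantities
$$|f|_N=\sup e^{\delta|\eta|}(1+|\xi|+|\eta|)^N|f|$$
are finite. Define
$$\|f\|=\int e^{\delta|\eta|}\sup_\lambda|f|\,d\eta,\qquad (Fg)(\lambda)=\int f(\lambda,\eta)\,E\,g(\mu)\,d\eta. \tag{6}$$

The dilation $g(\lambda)\mapsto g(\mu)$ has norm $e^{\delta\eta}$ on $L^2(d\lambda)$, and $|E|=e^{-\eta\operatorname{Im}y}$. Hence the norm of $F$ on $L^2(d\lambda)$ is at most $\|f\|$ for all $y\in\Sigma$. Moreover,
$$\|f(\cdot,\eta)\|_2\le Ce^{-\delta|\eta|}\langle\eta\rangle^{-2}|1-e^{-2\delta\eta}|^{-1/2}. \tag{7}$$
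This bound is integrable against both $e^{-\eta\operatorname{Im}y}$ and $e^{(\delta-\operatorname{Im}y)\eta}$. Therefore $b=F1$ and $\tilde b=F^{\mathsf t}1$, where $F^{\mathsf t}$ is the transpose, are bounded in $L^2$ uniformly in $x$, $t$ and $y\in\Sigma$.

Assume $\|f\|<1$. Let $C_\pm$ be the Cauchy operators in $\lambda$, so that $C_+-C_-=I$ and $\|C_\pm\|=1$. The equation
$$\rho=C_-(F\rho+b) \tag{8}$$
has a unique solution in $L^2$. It is equivalent to the problem $m^+=(I+F)m^-$, where $m^\pm-1$ belong to the Hardy spaces of the upper and lower half-planes and $m^-=1+\rho$. For real $y$ define
$$u=\frac i{2\pi}\iint\operatorname{sgn}\eta\;fE\,d\xi\,d\eta+(1-P)\tilde w,\qquad \tilde w=\frac i{2\pi}\int\tilde b\,\rho\,d\lambda. \tag{9}$$
In the first integral $\lambda$ is expressed through $\xi$ and $\eta$.

**2. The nonlinear equation.** Suppose first that $f$ has compact support. Then $m^\pm$ are the boundary values of one function $m$, with expansion at infinity
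$$m=1+\frac w\lambda+\frac{w_2}{\lambda^2}+\dots,\qquad w=\frac i{2\pi}\int Fm^-d\lambda.$$
Since $d\xi=|1-e^{-2\delta\eta}|\,d\lambda$, formula (9) reads $u=(1-P)w$.

The operators $-i\partial_x+\lambda$, $\lambda P$ and $\partial_t+i\lambda^2$ commute with $F$. Hence the left-hand sides of
$$-im_x+\lambda(1-P)m-um=0,\qquad m_t+im_{xx}-2\lambda m_x+2w_xm=0 \tag{10}$$
satisfy the same jump relation as $m$. They are $O(1/\lambda)$, so they vanish by the uniqueness for (8). The first identity holds for real $y$, and the second for $y\in\Sigma$.

The coefficients of $1/\lambda$ in (10) give
$$(1-P)w_2=uw+iw_x,\qquad w_t+iw_{xx}-2w_{2x}+(w^2)_x=0.$$
Apply $1-P$ to the second relation and use $w^2-(Pw)^2=2uw-u^2$. This yields
$$u=(1-P)w,\qquad u_t=i(1+P)w_{xx}+(u^2)_x. \tag{11}$$

**3. Estimates independent of time and of the support.** Let $V(\mu)$, $\mu>0$, take values in a Hilbert space, have bounded support, and satisfy $\|V(\mu)\|^2\le C\min(\mu,1)$. We claim that
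$$\mathcal V(x,y)=\Big\|\int_0^\infty V(\mu)e^{i\mu x}\mu^{-iy/2\delta}\frac{d\mu}\mu\Big\|\quad\text{belongs to }L^8(\mathbb R^2), \tag{12}$$
with a bound that does not depend on the support.

Write $\mathcal V^2$ as a double integral in $\mu,\mu'$. The map $(\mu,\mu')\mapsto(\mu-\mu',\log(\mu/\mu'))$ is injective off the diagonal and has Jacobian $|\mu-\mu'|/\mu\mu'$. The Hausdorff–Young and Hardy–Littlewood–Sobolev inequalities give
$$\|\mathcal V^2\|_4^{4/3}\le C\iint\frac{\omega(\mu)\omega(\mu')}{|\mu-\mu'|^{1/3}}\,d\mu\,d\mu'\le C\|\omega\|_{6/5}^2,\qquad\omega=\frac{\|V\|^{4/3}}{\mu}.$$
Since $\omega\le C\min(\mu^{-1/3},\mu^{-1})$, the claim follows.

Now fix $t$ and $s=\operatorname{Im}y\in[0,2\delta]$. Change the variable $\eta$ to $\mu$ in $b=\int fE\,d\eta$. Then $\|b\|_{L^2(\lambda>0)}$ has the form (12), with
$$\|V(\mu)\|^2=\frac\mu{2\delta}\int e^{2(\delta-s)\eta}|f|^2d\eta\le C\mu\int\frac{d\eta}{\langle\eta\rangle^2(1+\mu|1-e^{2\delta\eta}|)^2}\le C\min(\mu,1).$$
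The half-line $\lambda<0$ is treated in the same way. So is $\tilde b$, with $\lambda$ and $\mu$ exchanged.

Derivatives in $x,y$ multiply $f$ by polynomials in $\xi,\eta$, which preserves $\mathcal K$. Differentiate $\tilde w=\frac i{2\pi}\int\tilde b\,(I-C_-F)^{-1}C_-b\,d\lambda$. Each spatial derivative is bounded by a finite sum of products $C\|b'\|_2\|\tilde b'\|_2$, formed from kernels in $\mathcal K$. It therefore lies in $L^4\cap L^\infty$. The first term of (9) is bounded in every $H^k$.

Thus $\sup_t\|u(t)\|_{W^{k,4}}<\infty$ for all $k$, with bounds depending only on the $|f|_N$ and on $1-\|f\|$.

**4. General kernels.** Let $\varphi(x,y)$ have a smooth Fourier transform with compact support in $\{\eta\ne0\}$. If $w$ is bounded and holomorphic in $\Sigma$, a shift of contour shows that $i(1+P)w$ and $T(1-P)w$ act identically on $\varphi$. So (11) implies
$$\iint u\varphi\,dx\,dy\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\iint\big(u\,T^{\mathsf t}\varphi_{xx}-u^2\varphi_x\big)\,dx\,dy\,dt. \tag{13}$$

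For any $f\in\mathcal K$ with $\|f\|<1$, truncate $f$ to $|\lambda|,|\eta|\le L$ and let $L\to\infty$. By dominated convergence in (6) and (7), the quantities $F,b,\tilde b,\rho,u$ converge uniformly in $x,y,t$, together with their spatial derivatives. Hence (13), the first equation of (10) for $m^-$, and the $W^{k,4}$ bounds all persist.

**5. From (13) to solutions.** *Let $u$ be continuous, bounded in every $W^{k,4}$ on compact time intervals, and satisfy (13). If $u(0)$ is real and belongs to $H^\infty$, then $u$ is a solution.*

Indeed, $(u^2)_x$ is locally bounded in time in every $H^k$. So the right-hand side of (2) is continuous with values in $H^\infty$. Testing with $S(t-t')^{\mathsf t}\varphi$ shows that it differs from $u(t)$ by an $L^4$ function annihilating all the above $\varphi$. These are dense in $L^{4/3}$, so (2) holds.

Finally, $q=\operatorname{Im}u$ solves $q_t=Tq_{xx}+2(q\operatorname{Re}u)_x$ with $q(0)=0$. The $L^2$ energy estimate gives $q=0$.

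## 3. Solutions

**1. The kernel for given initial data.** Assume the hypotheses of Theorem A. We seek solutions of the first equation of (10), with potential $u_0$, in the form
$$m=1+\int n(x,\eta;\lambda)e^{i\eta y}d\eta.$$
The equation becomes $-in_x-\xi n=a+a*n$, where $*$ is convolution in $\eta$. For $\pm\operatorname{Im}\lambda\ge0$ we solve
$$n^\pm=\Gamma^\pm h^\pm,\qquad h^\pm=a+a*n^\pm,\qquad \Gamma^\pm h=i\int_{\pm\operatorname{sgn}(\eta)\infty}^xe^{i\xi(x-x')}h(x',\eta)\,dx'. \tag{14}$$
For real $\lambda$ we also define $\Gamma^0,n^0,m^0$, using the lower limit $-\infty$ for all $\eta$. In each case the exponential has modulus at most one.

Put $\alpha(\eta)=\int|a|\,dx$. The $k$-th term $h_k$ of the Neumann series for $h$ satisfies $\int|h_k|\,dx\le\alpha^{*k}$. The operators $\Gamma$ commute with $\partial_x$. So $\partial_x^jh_k$ is a sum of $k^j$ similar terms, each with at most $j$ differentiated factors $a$.

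In each term, put the weight $\langle\eta\rangle^N$ on the largest of the $k$ frequencies. This gives
$$e^{\delta|\eta|}\langle\eta\rangle^N\int|\partial_x^jh_k|\,dx\le C_{jN}\,k^{j+N+1}\epsilon^{k-j-1}.$$
Summing in $k$ and using $\xi n=-in_x-h$, we obtain, uniformly in $\lambda$,
$$\int|\partial_x^jh^\pm|\,dx+(1+|\xi|)\,|n^\pm|\le C_{jN}\,e^{-\delta|\eta|}\langle\eta\rangle^{-N}. \tag{15}$$
Thus $n^\pm$ is holomorphic in its half-plane, and its Hardy norm obeys the bound (7). Consequently $m^\pm-1$ lies in the Hardy space for every $y\in\Sigma$. It is continuous in $y\in\Sigma$ and holomorphic inside.

For real $\lambda$ define
$$r^\pm(\lambda,\eta)=-i\,\mathbf 1_{\pm\eta>0}\int e^{-i\xi x}h^\pm(x,\eta;\lambda)\,dx. \tag{16}$$
By (15), $r^\pm\in\mathcal K$. Since $u_0$ is real, $\alpha$ is even, and so
$$\|r^\pm\|\le\frac{\epsilon}{2(1-\epsilon)}<\frac13 .$$

Let $R^\pm$ be the operators (6) with kernels $r^\pm$, at $t=0$. We claim that $m^\pm=(I+R^\pm)m^0$ for real $y$. By (14) and (16), $n^\pm$ solves
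$$n=r^\pm e^{i\xi x}+\Gamma^0(a+a*n).$$
The Fourier transform of $(I+R^\pm)m^0-1$ is
$$n^0+r^\pm e^{i\xi x}+\int r^\pm(\lambda,\eta')e^{i\xi'x}\,n^0(x,\eta-\eta';\mu')\,d\eta',$$
where $\mu',\xi'$ correspond to $(\lambda,\eta')$ by (5). It solves the same equation, because $\xi(\lambda,\eta)=\xi'+\xi(\mu',\eta-\eta')$. That equation is a contraction in the norm $\int\sup_x|n|\,d\eta$, which proves the claim.

Composition of operators (6) corresponds to the product
$$(f_1\circ f_2)(\lambda,\eta)=\int f_1(\lambda,\eta')f_2(\mu',\eta-\eta')\,d\eta'.$$
The norm $\|\cdot\|$ is submultiplicative. Since both $\xi$ and $\eta$ add under composition,
$$|f_1\circ\dots\circ f_k|_N\le k^N\sum_j|f_j|_N\prod_{i\ne j}\|f_i\|.$$
Therefore the kernel
$$f=(r^+-r^-)\circ\sum_{k\ge0}(-r^-)^{\circ k} \tag{17}$$
belongs to $\mathcal K$, and $\|f\|\le(\|r^+\|+\|r^-\|)/(1-\|r^-\|)<1$.

By construction $m^+=(I+F)m^-$ at $t=0$ for real $y$, and hence for $y\in\Sigma$ by analyticity. So $m^--1$ is the solution of (8) at $t=0$.

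Let $u$ be given by (9). The function $m^-\not\equiv0$ satisfies the first equation of (10) both with $u_0$ and with $u(0)$. Hence $u(0)=u_0$. Items 3–5 of Sec. 2 now complete the proof of **Theorem A**.

**2. Determinant solutions.** Let $\psi(x,t)\in\mathbb C^N$ solve $\psi_t=i\psi_{xx}$, and let an $N\times N$ matrix $M$ satisfy
$$M_x=i\psi_x\psi^*,\qquad M_t=\psi_x\psi_x^*-\psi_{xx}\psi^*,\qquad M-M^*=i\psi\psi^*. \tag{18}$$
These relations are compatible, and the last one propagates from a single point. Here $y$ is a real parameter.

Put $\tau=\det M$. Where $\tau\ne0$, define $\sigma_{jk}=(\partial_x^j\psi)^*M^{-1}\partial_x^k\psi$. Then
$$\tau_x/\tau=i\sigma_{01},\qquad\tau_t/\tau=\sigma_{11}-\sigma_{02},\qquad\tau_{xx}/\tau=i(\sigma_{11}+\sigma_{02}).$$
The last relation of (18) gives $\operatorname{Im}\sigma_{11}=-\frac12|\sigma_{01}|^2$. Hence
$$\operatorname{Re}\frac{i\tau_t+\tau_{xx}}{\tau}=\Big|\frac{\tau_x}{\tau}\Big|^2.$$
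The $x$-derivative of this identity is
$$u_t=i(w-\bar w)_{xx}+(u^2)_x,\qquad w=i\tau_x/\tau,\quad u=w+\bar w. \tag{19}$$

We shall use the following criterion. *Let $\tau$ be analytic in $(x,y,t)$, with no real zeros for $t$ slightly below $t_*$. Suppose it vanishes at a real point $(x_*,y_*,t_*)$, that $\tau_y\ne0$ there, and that $\tau(\cdot,y_*,t_*)\not\equiv0$. Then $\|u(t)\|_\infty\to\infty$ as $t\uparrow t_*$.*

Near that point $\tau$ equals $y-z(x,t)$ times a nonvanishing factor. Hence
$$u=2\operatorname{Im}\frac{z_x}{y-z}+O(1).$$
Evaluating at $y=\operatorname{Re}z$ and at $y=\operatorname{Re}z+\operatorname{Im}z$ gives $|z_x|\le C(1+\|u(t)\|_\infty)|\operatorname{Im}z|$.

Suppose $\|u\|_\infty$ stays bounded along a sequence $t_n\uparrow t_*$. Then $|z_x|\le C|\operatorname{Im}z|$ at $t=t_*$. Gronwall's inequality gives $z(x,t_*)=y_*$ for $x$ near $x_*$. By analyticity $\tau(\cdot,y_*,t_*)\equiv0$, a contradiction.

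**3. Blow-up at finite depth.** Take $N=1$ and a nonzero $A\in C_c^\infty(0,\infty)$. For real $y$ put
$$\psi_\theta=\int_0^\infty p^\theta A(p)e^{-i\Theta(p)}dp,\qquad \Theta(p)=px+p^2t-\frac{y\log p}{2\delta},\qquad \psi=\psi_0. \tag{20}$$
The function $\tau=M=1+i\int_{-\infty}^x\psi_x\bar\psi\,dx'$ satisfies (18). It is entire in $y$, and
$$\tau(y+2i\delta\theta)=1+\int_{-\infty}^x\psi_{1-\theta}\bar\psi_\theta\,dx'. \tag{21}$$
Thus $P\tau=\bar\tau$ on the real axis, and $\tau\ge1$ on the line $\operatorname{Im}y=\delta$. By the Cauchy–Schwarz and Plancherel inequalities, $\tau$ and its derivatives are bounded in $\Sigma$.

*No zeros inside the strip.* The function $\operatorname{Im}\tau$ is bounded and harmonic for $0<\operatorname{Im}y<\delta$. Its boundary values are $|\psi|^2/2\not\equiv0$ and $0$, so it is positive there. By (21), $\tau(y+2i\delta\theta)$ is conjugate to $\tau(y+2i\delta(1-\theta))$. Hence $\tau$ has no zeros in the interior of $\Sigma$. By Hopf's lemma, $\tau_y\ne0$ at each real zero.

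*No zeros at infinity.* From (21),
$$\tau(y+2i\delta\theta)-\tau(y+i\delta)=\iint A(p)\bar A(q)\,\frac{p^{1-\theta}q^\theta-\sqrt{pq}}{i(q-p)}\,e^{i\Theta(q)-i\Theta(p)}\,dp\,dq.$$
The amplitude is smooth and compactly supported. On the support of $A$,
$$|\Theta'|+|\Theta''|+|\Theta'''|\ge c\,|(x,y,t)|.$$
By van der Corput's lemma the difference is $O(|(x,y,t)|^{-1/3})$, uniformly in $\theta\in[0,1]$. So $|\tau|\ge\frac12$ outside a compact subset of $\mathbb R\times\Sigma\times\mathbb R$.

*A zero exists for suitable $A$.* The functions $\psi(x,0,0)=\int Ae^{-ipx}dp$ are dense in $H^1(-\infty,0)$. Indeed, an annihilating functional is an element of $H^{-1}(\mathbb R)$ supported in $(-\infty,0]$. Its Fourier transform divided by $p+i$ is a Hardy function vanishing for $p>0$, and hence is zero.

The function $xe^{(1+i)x}$ vanishes at $0$ and gives $i\int_{-\infty}^0\psi_x\bar\psi\,dx=-\frac14$. Approximate it by admissible functions that also vanish at $0$. For these the integral is real, and eventually negative. After multiplying $A$ by a constant we have $\tau(0,0,0)=0$.

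The real zeros of $\tau$ thus form a nonempty compact set. Let $t_*$ be the least value of $t$ on it. On compact subintervals of $t<t_*$, $|\tau|$ is bounded below in $\Sigma$. So $w=i\tau_x/\tau$ is bounded and holomorphic there, and $Pw=-\bar w$. Equation (19) then becomes (11), and (13) follows.

It remains to check decay. Since $\operatorname{Im}\tau=|\psi|^2/2$,
$$u=\frac{|\psi|^2\operatorname{Re}(i\psi_x\bar\psi)-(|\psi|^2)_x\operatorname{Re}\tau}{|\tau|^2}.$$
By (12), $\psi$ and its derivatives lie in $L^8$, so the quartic term lies in $H^\infty$. By the change of variables used for (12), $(|\psi|^2)_x$ has a bounded, compactly supported Fourier transform. Hence $u(t)\in H^\infty$ with locally uniform bounds. Item 5 of Sec. 2, started at any time below $t_*$, shows that $u$ is a solution.

Since $\tau\to1$ as $x\to-\infty$, the criterion of item 2 gives blow-up at $t_*$. Translate time so that $t_*>0$. The symmetry $u\mapsto\nu u(\nu x,y,\nu^2t)$ makes the $H^k$ norm of the data $O(\nu^{1/2})$ as $\nu\to0$. This proves **Theorem B**.

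## 4. Limits $\delta\to\infty$ and $\delta\to0$

In items 1–4 we take $\delta=\infty$. Let $L^2_+=\Pi L^2(\mathbb R_y)$, let $\Lambda_qg=\Pi(qg)$, and write $g^*$ for the functional $\langle\cdot,g\rangle$. With $v=\Pi u$, equation (1) reads $u_t=i(v-\bar v)_{xx}+2uu_x$.

**1. Linearization.** For a solution $u$ consider the system
$$W_x=i\Lambda_uW,\qquad W_t=BW,\qquad B=\Lambda_{\bar v_x-v_x}+i\Lambda_u^2,\qquad W(0,0)=I. \tag{22}$$
Both coefficients are smooth families of bounded skew-adjoint operators on $L^2_+$. Using (1), we find
$$i\Lambda_{u_t}-B_x+[i\Lambda_u,B]=2i\big(\Lambda_{uu_x}-\Lambda_u\Lambda_{v_x}-\Lambda_{\bar v_x}\Lambda_u\big).$$
This vanishes, because $\Lambda_u\Lambda_{v_x}=\Lambda_{uv_x}$ and $\Lambda_{\bar v_x}\Lambda_u=\Lambda_{\bar v_xu}$. So (22) has a unitary solution $W(x,t)$.

Since $\Pi(\bar v\bar v_x)=0$, we have $v_t=iv_{xx}+2\Pi(uv_x+\bar v_xv)$. This is the same as
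$$(\partial_t-B)v=i(\partial_x-i\Lambda_u)^2v.$$
Therefore $\phi=W^*v$ satisfies $\phi_t=i\phi_{xx}$, and $\phi,\phi_x,\phi_{xx}$ are square integrable in $x$. Thus
$$\phi(t)=e^{it\partial_x^2}\phi_0,\qquad\phi_0=W(x,0)^*\Pi u_0,$$
where $W(x,0)$ depends only on $u_0$. For every $x,t$ we have $\|u\|^2_{L^2_y}=2\|\phi\|^2_{L^2_y}$. The free dispersive estimate now gives (4).

**2. Explicit formula.** Put $\hat g(\eta)=\int ge^{-i\eta y}dy$. Let $G$ be the operator $\hat g\mapsto i\hat g'$ on $L^2_+$, with domain $\{g:\hat g\in H^1(0,\infty)\}$, and let $I_+g=\hat g(0+)$. The semigroup $e^{-isG}$, $s\ge0$, shifts $\hat g$ to the left.

We use the following facts from [9, Secs. 1 and 3]. For $q\in H^1(\mathbb R)$, the operator $\Lambda_q$ preserves $\operatorname{Dom}G$, and on this domain
$$[G,\Lambda_q]=\frac i{2\pi}(\Pi q)\,I_+.$$
For $g\in L^2_+$ and $\operatorname{Im}z>0$,
$$g(z)=\frac1{2\pi i}I_+(G-z)^{-1}g. \tag{23}$$
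We also have $I_+\Lambda_qg=\int qg\,dy$.

The coefficients of (22) are thus bounded on $\operatorname{Dom}G$, so $W^{\pm1}$ preserve it. The same identities give
$$[G,B]=-\frac i{2\pi}(v_x-i\Lambda_uv)I_+-\frac1{2\pi}vv^*,\qquad I_+B=(v_x-i\Lambda_uv)^*.$$
Put $\ell=I_+W$ and $Z=W^*GW$. Since $W^*(v_x-i\Lambda_uv)=\phi_x$, we obtain
$$\ell_x=i\phi^*,\qquad\ell_t=\phi_x^*,\qquad Z_x=-\frac{\phi\,\ell}{2\pi},\qquad Z_t=-\frac{i\phi_x\ell+\phi\phi^*}{2\pi}.$$
These equations involve $u$ only through $\phi$. Integrate them along the path $(0,0)\to(x,0)\to(x,t)$:
$$\begin{gathered}\ell=I_++i\Phi^*,\qquad Z=G-\frac{\Phi I_++K}{2\pi},\qquad\Phi=\int_0^x\phi_0\,dx'+i\int_0^t\phi_x\,dt',\\ K=i\int_0^x\phi_0\,\Phi(x',0)^*dx'+\int_0^t(\phi\phi^*-\phi_x\Phi^*)\,dt'.\end{gathered} \tag{24}$$
Applying (23) to $v=W\phi$, we get
$$\Pi u(x,z,t)=\frac1{2\pi i}\,\ell\,(Z-z)^{-1}\phi,\qquad\operatorname{Im}z>0. \tag{25}$$
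Since $u=2\operatorname{Re}\Pi u$, this proves **Theorem C(i)**.

**3. Lower bound for the lifespan.** By the symmetry $(x,y,t)\mapsto(-x,-y,-t)$ it suffices to take $t>0$. Write $|\cdot|_3$ for the norm of $H^3(\mathbb R_y)$. This space is an algebra, so (22) shows that $W(x,0)^{\pm1}$ have norm at most $e^{C\varepsilon}$ on it. Consequently
$$\int\langle x\rangle|\phi_0|_3\,dx+\|\phi_0\|_{H^2_xH^3_y}\le C\varepsilon.$$

Let $\Phi_\pm=\int_0^{\pm\infty}\phi_0\,dx$ and $\mathcal E(r)=(4\pi i)^{-1/2}\int_r^\infty e^{is^2/4}ds$. Then
$$\Phi=\Phi_+-\int\mathcal E\big((x-x')/\sqrt t\big)\,\phi_0(x')\,dx'.$$
The function $\mathcal E$ is bounded, and it is $O(1/r)$ for $r>0$. A symmetric formula holds with $\Phi_-$. These formulas, the Schrödinger kernel and Sobolev embedding give
$$|\Phi|_3+|\phi_x|_3\le C\varepsilon,\qquad|\phi|_3\le C\varepsilon\langle t\rangle^{-1/2}.$$
For $t\ge1$ and $\pm x\ge0$ they also give
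$$|\phi_x|_3\le C\varepsilon\langle x\rangle t^{-3/2},\qquad|\Phi-\Phi_\pm|_3\le C\varepsilon\,t^{1/2}\langle x\rangle^{-1}.$$

In the last integral of (24), write $\Phi^*=(\Phi-\Phi_\pm)^*+\Phi_\pm^*$. The constant part contributes $O(\varepsilon^2)$, since $\phi_x=-i\Phi_t$. The remaining integrand is $O(\varepsilon^2/\langle t'\rangle)$. Hence, uniformly in $x$,
$$\|K\|_{L^2\to H^3}\le C\varepsilon^2\log(2+t). \tag{26}$$

Fix $x,t$ and $g\in\operatorname{Dom}G\cap H^3$. Put $g_s=e^{-isZ}g=W^*e^{-isG}Wg$. Then $\widehat{Wg}(s)=\ell g_s$, and
$$g_s=e^{-isG}g+\frac i{2\pi}\int_0^se^{-i(s-s')G}(\Phi I_++K)g_{s'}\,ds'.$$
For $h\in L^2_+\cap H^3$ and $\eta\ge0$ we have
$$\int_0^\infty(1+s)\big(\|e^{-isG}h\|_2+|\hat h(\eta+s)|\big)\,ds\le C|h|_3.$$
Apply this to the equation for $g_s$ and let $\eta\downarrow0$. Since $1+s\le(1+s')(1+s-s')$, the finite quantity
$$J=\int_0^L(1+s)\big(\|g_s\|_2+|I_+g_s|\big)\,ds$$
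satisfies
$$J\le C|g|_3+C\big(|\Phi|_3+\|K\|_{L^2\to H^3}\big)J.$$

By (26), the last term can be absorbed when $\varepsilon$ is small and $t\le e^{c/\varepsilon^2}$. Letting $L\to\infty$, we obtain
$$\int_0^\infty(1+s)\,|\widehat{Wg}(s)|\,ds\le C|g|_3.$$
By density this holds for all $g\in L^2_+\cap H^3$.

The norm $\int(1+|s|)|\hat h(s)|\,ds$ is an algebra norm, is not increased by $\Pi$, and controls $W^{1,\infty}_y$. Apply the estimate to $v=W\phi$ and to $v_x=W\phi_x+i\Lambda_uv$. We get $\|u(t)\|_{W^{1,\infty}}\le C\varepsilon$ as long as the solution exists and $t\le e^{c/\varepsilon^2}$. The continuation criterion proves **Theorem C(ii)**.

**4. The logarithm in (26) produces blow-up.** Use (18) with $N=2$. Let $e_1=(1,0)^{\mathsf t}$ and $e=(1,1)^{\mathsf t}$, let $\kappa>0$ be small, and put
$$\psi=e_1+\kappa\gamma e,\qquad\gamma(x,t)=(1+it)^{-1/2}\int_0^xe^{-x'^2/(4+4it)}dx'.$$
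Then $\psi_t=i\psi_{xx}$. Let $M=y+M_0(x,t)$ be the solution of (18) with $M_0(0,0)=\frac i2e_1e_1^*-ee^*$.

A real eigenvalue of $M_0(0,0)$ would require an eigenvector of $ee^*$ orthogonal to $e_1$, and there is none. Also $M_0(x,0)=M_0(0,0)+O(\kappa)$ uniformly in $x$. Hence $\|M^{-1}\|\le C\langle y\rangle^{-1}$ at $t=0$.

Every derivative of $u_0=-2\operatorname{Re}(\psi^*M^{-1}\psi_x)$ is therefore $O(\kappa e^{-x^2/8}\langle y\rangle^{-1})$. In particular $\varepsilon\le C\kappa$.

At $x=0$ we have $\gamma=\gamma_{xx}=0$ and $|\gamma_x|^2=(1+t^2)^{-1/2}$. Integrating the second equation of (18),
$$M(0,y,t)=y+\tfrac i2e_1e_1^*+\big(\kappa^2\operatorname{arsinh}t-1\big)\,ee^*.$$
This matrix is singular at $y=0$, $t=\sinh\kappa^{-2}$.

For bounded $t$, the derivative $M_t$ has Gaussian decay in $x$. So $M_0(x,t)$ tends, as $x\to\pm\infty$, to the matrices $M_0(\pm\infty,0)$, which have no real eigenvalues. The real zeros of $\tau$ with $0\le t\le\sinh\kappa^{-2}$ thus form a nonempty compact set. Let $t_*>0$ be the first time on it.

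For $0\le t<t_*$, the last relation of (18) places both roots of $\tau$ in the lower half-plane. Hence $w=-\psi^*M^{-1}\psi_x$ equals $\Pi u$, and (19) is equation (1). The Gaussian decay of $\psi_x$ and the bound $M^{-1}=O(\langle y\rangle^{-1})$ show that $u$ is a solution.

At $t_*$ a real root is simple, because $\operatorname{Im}\operatorname{tr}M_0=|\psi|^2/2>0$. Also $\tau\ne0$ for large $|x|$. The criterion of Sec. 3, item 2, gives blow-up at
$$t_*\le\sinh\kappa^{-2}\le e^{C/\varepsilon^2}.$$
This proves **Theorem C(iii)**.

**5. Small depth.** The scaling considered in [6] leads to an equation that is only asymptotically integrable. A different scaling gives KP-I, as the continuum limits of the differential-difference KP equation [14] suggest. Put
$$u=\delta\,U(X,Y,\vartheta),\qquad X=x+y-t/\delta,\qquad Y=\delta x-2t,\qquad\vartheta=\delta t.$$
Let $k,l$ be dual to $X,Y$. Then (1) becomes $U_\vartheta=-i\Omega_\delta U+(\partial_X+\delta\partial_Y)U^2$, with the real symbol
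$$\Omega_\delta=\frac{l^2}k+\frac{(k+\delta l)^2}\delta\Big(\coth\delta k-\frac1{\delta k}\Big)=\frac{l^2}k+\frac{k^3}3+O\big(\delta(1+|k|+|l|)^5\big).$$

For fixed $U(0)\in H^\infty$, the energy method gives an existence interval and $H^k$ bounds independent of $\delta\le1$. On that interval, the $L^2$ estimate for the difference shows that $U$ is $O(\delta)$-close in $L^2$ to the solution of
$$U_\vartheta=\tfrac13U_{XXX}-\partial_X^{-1}U_{YY}+(U^2)_X$$
with the same data. This is the KP-I equation.

## 5. Remarks

The singularities in Theorem B come from the fact that a wave with positive momenta can carry a negative current over a half-line. In quantum mechanics this effect is called backflow [15].

In Theorem C(iii), an eigenvalue of a matrix reaches the real axis. A related mechanism causes blow-up for the Calogero–Sutherland derivative NLS equation [16]. Smallness in $H^k$ in Theorem B follows from scaling, as in [17]. By contrast, the small data of Theorem C(iii) have a fixed spatial scale.

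Theorem A requires both analyticity in $y$ and the smallness condition (3), which is invariant under the scaling symmetry. We do not claim that $2/5$ is optimal, nor that the data in Theorem B are Schwartz functions. An inverse transform for large or non-analytic data at finite depth remains open.

## References

1. V. E. Zakharov, A. B. Shabat, Funct. Anal. Appl. **8** (1974) 226.
2. V. E. Zakharov, S. V. Manakov, Funct. Anal. Appl. **19** (1985) 89.
3. S. V. Manakov, Physica D **3** (1981) 420; A. S. Fokas, M. J. Ablowitz, Stud. Appl. Math. **69** (1983) 211.
4. X. Zhou, Commun. Math. Phys. **128** (1990) 551.
5. S. Donmazov, J. Liu, P. Perry, *Large-time asymptotics for the Kadomtsev–Petviashvili I equation*, arXiv:2409.14480.
6. A. I. Zenchuk, *Fourier form of the dressing method: simple example of integrable (2+1)-dimensional integral-differential equation*, arXiv preprint (September 2003).
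7. E. Date, M. Jimbo, T. Miwa, J. Phys. Soc. Japan **51** (1982) 4125.
8. A. Degasperis, D. Lebedev, M. Olshanetsky, S. Pakuliak, A. Perelomov, P. M. Santini, J. Math. Phys. **33** (1992) 3783.
9. P. Gérard, *An explicit formula for the Benjamin–Ono equation*, Tunisian J. Math. **5** (2023) 593; arXiv:2212.03139.
10. P. Perry, Y. Wu, *The direct scattering transform for the intermediate long wave equation*, arXiv:2609.32598.
11. R. J. Iório, W. V. L. Nunes, Proc. Roy. Soc. Edinburgh A **128** (1998) 725.
12. R. Hirota, *The Direct Method in Soliton Theory*, Cambridge University Press, 2004.
13. T. Tao, J. Hyperbolic Differ. Equ. **1** (2004) 27.
14. W. Fu, L. Huang, K. M. Tamizhmani, D.-J. Zhang, Nonlinearity **26** (2013) 3197.
15. A. J. Bracken, G. F. Melloy, J. Phys. A **27** (1994) 2197.
16. X. Chen, E. Lenzmann, *Finite-time blow-up for the Calogero–Sutherland derivative NLS on $\mathbb T$*, arXiv:2605.28789.
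17. F. Genoud, *Instability of an integrable nonlocal NLS*, arXiv:1612.03139.
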